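\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\begin{document}

\title{Exact threshold of the hard excitation mode of an optomechanical system driven by a chirped seed wave}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two optical modes coupled through a more strongly damped phonon mode are considered in the hard excitation regime. A seed wave of constant frequency is known from simulations to lower the total intensity needed to start generation by several times. Here the lowest possible total intensity is found exactly. It is proved that a slow transition from a chirped seed to the pump starts generation at any total intensity above the lower edge of the bistability region, where the generating state first exists. The system passes through stable states only, so no feedback is needed. The gain over single-wave pumping grows as the square of the detuning and equals $1.4\cdot10^{3}$ for the parameters studied earlier. At large detuning, the seed amplitude used is shown to be asymptotically the smallest among all waveforms. The minimal total intensity for a constant pump is also obtained in this limit.
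\end{abstract}

\maketitle

The coupling of light to mechanical vibrations in a cavity is used for sensing, frequency conversion and the generation of coherent sound \cite{review}, and has recently been applied to logic operations \cite{logic}. When two optical modes are separated by the phonon frequency, pumping the upper one can cause self-oscillations. This is the operating principle of Brillouin and phonon lasers \cite{brillouin,phonon}. A basic characteristic of such devices is the optical power required to start the oscillations.

If the pump is sufficiently detuned, the onset of generation is abrupt \cite{hard}. In this hard excitation mode, a generating state exists when the pump amplitude exceeds a value $\Omega_{ex}$, but the non-generating state stays stable up to a larger value $\Omega_{th}$. A similar bistability is known for detuned optical parametric oscillators, which can also show self-pulsing \cite{lugiato}. A large detuning gives a large intensity jump, at the price of $\Omega_{th}\gg\Omega_{ex}$.

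Mukhamedyanov, Zyablovsky and Andrianov \cite{seed} proposed to add a seed wave resonant with the lower optical mode. Their simulations show that the pump threshold then moves toward $\Omega_{ex}$, and that the total intensity of the two waves falls by a factor of several to about ten. Related studies concern the stationary states of a resonant seeded parametric oscillator \cite{injected}, switching by pulses near a turning point \cite{mandel}, and the role of the start-up procedure in a bistable parametric system \cite{startup}. These works do not determine how far the total intensity can be lowered or how weak the seed can be.

In this letter, we answer both questions analytically, keeping the pump frequency fixed. We construct pump and seed pulses that start generation while their total intensity never exceeds that of the final pump, which can be arbitrarily close to $\Omega_{ex}^2$. We then bound the seed amplitude from below for arbitrary waveforms, and treat the case of a constant pump. The scheme borrows two ideas. Chirped driving of phase-locked states underlies autoresonance \cite{fajans,yaakobi} and is akin to adiabatic frequency conversion \cite{porat}. Applying the Stokes wave before the pump is familiar from stimulated Raman adiabatic passage \cite{stirap}. The new elements are an explicit path within the minimal intensity, a proof of its stability at any detuning of the hard excitation regime, and the matching bound on the seed.

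We use the model of Refs.~\cite{hard,seed}, allowing the external waves to depend on time:
\begin{equation}
\begin{split}
\hat H/\hbar={}&\omega_1\hat a_1^\dag\hat a_1+\omega_2\hat a_2^\dag\hat a_2+\omega_b\hat b^\dag\hat b+\big[g\hat a_1^\dag\hat a_2\hat b\\
&+\Omega_1e^{-i\omega t}\hat a_1^\dag+\Omega_2e^{-i\omega_2t}\hat a_2^\dag+\mathrm{h.c.}\big].
\end{split}
\end{equation}
Here $\omega_1-\omega_2=\omega_b$, and $\omega$ is the pump frequency. The pump amplitude $\Omega_1(t)$ is real, and the seed amplitude $\Omega_2(t)$ is complex. We remove the carrier frequencies $\omega$, $\omega_2$ and $\omega-\omega_2$ from the three modes, and absorb a factor $g$ into all amplitudes, including $\Omega_{1,2}$. The equations for the c-number amplitudes become
\begin{align}
\dot a_1&=-(\gamma_1+i\delta)a_1-ia_2b-i\Omega_1,\label{e1}\\
\dot a_2&=-\gamma_2a_2-ia_1b^*-i\Omega_2,\label{e2}\\
\dot b&=-(\gamma_b+i\delta)b-ia_1a_2^*,\label{e3}
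\end{align}
where $\delta=\omega_1-\omega$ and $\gamma_{1,2,b}>0$ are the relaxation rates. The map $(a_1,a_2,b,\Omega_2)\to(-a_1^*,-a_2^*,-b^*,\Omega_2^*)$ reverses the sign of $\delta$, so we take $\delta>0$. With $\Gamma=\gamma_2+\gamma_b$, we assume
\begin{equation}
\gamma_1\le\gamma_b,\qquad\gamma_2<\gamma_b,\qquad\delta^2>\gamma_1\Gamma.\label{ass}
\end{equation}
The first two conditions hold for the system of Ref.~\cite{seed}. The third is the condition for hard excitation. The edges of the bistability region are \cite{hard}
\begin{equation}
\begin{split}
\Omega_{ex}^2&=\gamma_2\gamma_b\delta^2(1+\gamma_1/\Gamma)^2,\\
\Omega_{th}^2&=\gamma_2\gamma_b(\gamma_1^2+\delta^2)(1+\delta^2/\Gamma^2).
\end{split}\label{edges}
\end{equation}

The stationary states become explicit if the seed frequency is adjusted to the state. Take $u\ge0$ and a real number $X$, and define
\begin{equation}
\begin{gathered}
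\Delta=\delta/(1+u),\quad\zeta=\gamma_b+i\Delta,\quad\sigma=\gamma_2-u\gamma_b,\\
Y=\gamma_1\Delta+\gamma_b\delta,\quad A^2=\delta\Delta+X-\gamma_1\gamma_b,
\end{gathered}\label{defs}
\end{equation}
assuming $A^2\ge0$. Then $P\equiv(\gamma_1+i\delta)\zeta+A^2=X+iY$. Consider the waves
\begin{equation}
\Omega_1=\sqrt{u(X^2+Y^2)},\quad\Omega_2=\sigma Ae^{i\varphi},\quad\dot\varphi=u\Delta.\label{waves}
\end{equation}
The seed frequency is thus $\omega_2-u\Delta$. Direct substitution shows that Eqs.~(\ref{e1})--(\ref{e3}) have the solution
\begin{equation}
a_1=-\frac{i\Omega_1\zeta}{P},\quad a_2=-iAe^{i\varphi},\quad b=-\frac{i\Omega_1A}{P}e^{-i\varphi}.\label{state}
\end{equation}
It is stationary in the frame that rotates with the seed, and $|b|^2=u|a_2|^2$. A resonant seed would need the amplitude $A|\sigma-iu\delta|$ to hold a state with the same $A$ and $|b|$. The frequency shift removes the large term $u\delta$.

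The seed vanishes at $u=u_*\equiv\gamma_2/\gamma_b<1$. Let $Y_*$ be the value of $Y$ there, so that $u_*Y_*^2=\Omega_{ex}^2$. For a pump amplitude $\Omega>\Omega_{ex}$, we put
\begin{equation}
X_*=\sqrt{(\Omega^2-\Omega_{ex}^2)/u_*}.
\end{equation}
The solution (\ref{state}) at $(u_*,X_*)$ is the generating state of Ref.~\cite{hard}. Its phase $\varphi(0)$ is arbitrary.

We reach this state in two steps. The seed is first applied alone, with the value given by Eq.~(\ref{waves}) at $\theta=0$ of the path below. Then, during a time $T$, the waves follow Eq.~(\ref{waves}) with $\theta=t/T$ and
\begin{equation}
u=u_*\theta^2,\quad X=\min\Big\{X_*,\ \gamma_1\gamma_b+\frac{\delta^2\theta^2}{1-\theta^2}\Big\}.\label{path}
\end{equation}
For $t\ge T$ we have $\Omega_1=\Omega$ and $\Omega_2=0$. Our main result is as follows.

\emph{Let conditions (\ref{ass}) hold and let $\Omega>\Omega_{ex}$. For any initial state, if both steps are long enough, the system converges to the generating state. At all times}
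\begin{equation}
\Omega_1^2+\frac{\gamma_b}{\gamma_2}|\Omega_2|^2\le\Omega^2,\qquad|\Omega_2|\le\gamma_2\delta.\label{budget}
\end{equation}
\emph{In particular, the total intensity $\Omega_1^2+|\Omega_2|^2$ never exceeds $\Omega^2$.}

To prove Eq.~(\ref{budget}), note that
\[
uY^2=\delta^2\Big[u\gamma_b^2+\frac{2\gamma_1\gamma_bu}{1+u}+\frac{\gamma_1^2u}{(1+u)^2}\Big],
\]
where each term increases on $0\le u\le1$. Since $0<X\le X_*$, it follows that
\[
\Omega^2-\Omega_1^2\ge(u_*-u)\gamma_b^2\delta^2=\gamma_2\gamma_b\delta^2(1-\theta^2).
\]
On the path, $\sigma=\gamma_2(1-\theta^2)$ and $A^2\le\delta^2/(1-\theta^2)$. Hence $|\Omega_2|^2\le\gamma_2^2\delta^2(1-\theta^2)$, and Eq.~(\ref{budget}) follows.

The convergence rests on the linear stability analysis. We show that \emph{for all $X>0$ and $0\le u\le u_*$, the eigenvalues of the state (\ref{state}) have negative real parts, except for one simple zero eigenvalue at $u=u_*$}. The exception corresponds to the free phase.

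For $u>0$, we write the perturbed amplitudes as $a_1(1+x)$, $a_2(1+y)$ and $b(1+z)$. To first order,
\begin{equation}
\begin{split}
\dot x&=-(\gamma_1+i\delta)x-(A^2/\zeta)(y+z),\\
\dot y&=-(\sigma+u\zeta)y+u\zeta(x+z^*),\\
\dot z&=\zeta(x+y^*-z).
\end{split}
\end{equation}
Introduce the constants
\begin{gather*}
q=\frac{1-u}{1+u},\quad\kappa=\frac{\sigma}{1-u},\quad\nu=\frac{\gamma_2+u\gamma_b}{1+u},\\
\tau=1-q^2,\quad j=(1-q)\gamma_b,\quad r=\sigma\gamma_b,\\
w=(1+u)(X-\gamma_1\gamma_b),
\end{gather*}
and the following polynomials in the eigenvalue $\lambda$:
\begin{gather*}
\ell=\lambda+\gamma_1,\quad m=\lambda+\nu,\quad K=q(\lambda+\kappa),\\
R=\lambda^2+\Gamma\lambda+r=(\lambda+\rho_1)(\lambda+\rho_2).
\end{gather*}
They satisfy
\begin{gather}
m^2-K^2=\tau R+j^2,\label{ident}\\
\delta^2+w=(1+u)A^2>\delta^2-\gamma_1\Gamma>0,\label{pos1}\\
2\gamma_1\nu+\tau w=(2\gamma_1\sigma+4uX)/(1+u)>0.\label{pos2}
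\end{gather}
Because $R(-\kappa)=u\kappa(\kappa-2\gamma_b)\le0$ and $R(-\gamma_b)=-u\gamma_b^2\le0$, the roots of $R$ are real, and
\begin{equation}
0\le\rho_1\le\kappa\le\gamma_2\le\nu\le\gamma_b\le\rho_2.\label{order}
\end{equation}

The equations for the pair $(y,z^*)$ have the determinant $D=R-i\delta K$. Eliminating this pair and its conjugate gives $Fx+Bx^*=0$, with
\begin{align*}
F&=\ell+i\delta+A^2\Big[\frac{u(\lambda+\zeta^*)}{D}+\frac{\lambda+\sigma+u\zeta^*}{\bar D}\Big],\\
B&=A^2u\zeta^*(1/D+1/\bar D).
\end{align*}
The bar conjugates the coefficients but not $\lambda$. The characteristic polynomial $\chi=D\bar D(F\bar F-B\bar B)$, ordered in powers of $A^2$, is
\begin{align*}
\chi={}&(\ell^2+\delta^2)(R^2+\delta^2K^2)\\
&+(\delta^2+w)\big[2\ell mR-\delta^2(2K^2+\tau R)\big]\\
&+(\delta^2+w)^2(K^2+\tau R).
\end{align*}
Collecting terms, we obtain
\begin{equation}
\begin{split}
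\frac{\chi}{R^2}={}&(\ell^2+\delta^2)+(\delta^2+w)\frac{2\ell m+\tau w}{R}\\
&+(\delta^2\ell^2+w^2)\frac{K^2}{R^2}.
\end{split}\label{chi}
\end{equation}
By continuity this also holds at $u=0$. There $a_1=b=0$ and the state is stable: the perturbation of $a_2$ decays at the rate $\gamma_2$, while $a_1$ and $b$ form a damped pair with a Hermitian coupling. Equations (\ref{pos1}), (\ref{pos2}) and (\ref{chi}) give $\chi(0)>0$ for $u<u_*$. At $u=u_*$ they give $\chi(0)=0$ and $\chi'(0)=4u_*\Gamma A^2X>0$. The roots depend continuously on $u$, so it remains to exclude roots $\lambda=i\xi$ with $\xi>0$.

For such $\lambda$, let $\alpha(c)=\arg(i\xi+c)$. For $c\ge0$ this function decreases and takes values in $(0,\pi/2]$. Put $\phi_R=\alpha(\rho_1)+\alpha(\rho_2)$ and $\mu=\phi_R-\alpha(\kappa)=-\arg(K/R)$. From Eq.~(\ref{order}),
\begin{equation}
\begin{gathered}
0<\mu<\pi/2,\qquad\phi_R-\alpha(\nu)\le\pi/2,\\
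\alpha(\nu)\le\alpha(\kappa).
\end{gathered}\label{ph1}
\end{equation}

First let $w\le0$. The three terms in Eq.~(\ref{chi}) are nonzero. Their phases are $\phi_1=\arg(\ell^2+\delta^2)$, $\phi_2=\beta-\phi_R$ and $\phi_3=\psi-2\mu$, where
\[
\beta=\arg(\ell m+\tau w/2),\qquad\psi=\arg(\ell^2+w^2/\delta^2).
\]
Adding a positive number to a point of the upper half-plane lowers its argument, and $w^2\le\delta^4$ by Eq.~(\ref{pos1}). Also, by Eq.~(\ref{pos2}), $\ell m+\tau w/2=(\lambda+r_1)(\lambda+r_2)$ with $r_1>0$ and $r_2\ge\nu$. Therefore
\begin{equation}
\begin{gathered}
0<\phi_1\le\psi\le2\alpha(\gamma_1)<\pi,\\
\alpha(\gamma_1)+\alpha(\nu)\le\beta<\pi/2+\alpha(\nu).
\end{gathered}\label{ph2}
\end{equation}
By Eqs.~(\ref{ph1}) and (\ref{ph2}), each of the differences
\begin{align*}
\phi_1-\phi_3&=\phi_1-\psi+2\mu,\\
\phi_1-\phi_2&=\phi_1-\beta+\phi_R,\\
\phi_3-\phi_2&=\psi-\beta+\alpha(\kappa)-\mu
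\end{align*}
lies strictly between $-\pi$ and $\pi$. The three terms thus lie in one open half-plane, and $\chi\ne0$.

Now let $w>0$. We argue with positive real parts, as in the theory of passive networks. Using Eq.~(\ref{ident}), we write $\chi/R^2=Z_+Z_-+\delta^2E$, where
\[
Z_\pm=\ell+w\frac{m\pm j}{R},\quad E=1+\frac{2\ell m+\tau w}{R}+\frac{\ell^2K^2}{R^2}.
\]
For real $c$,
\[
\mathrm{Re}[(\lambda+c)R^*]=cr+(\Gamma-c)\xi^2.
\]
We have $\nu-j=\sigma/(1+u)\ge0$. Since $\gamma_2\ge u\gamma_b$, we also have $\Gamma-\nu=(\gamma_b+u\gamma_2)/(1+u)\ge j$. Hence $\mathrm{Re}\,Z_\pm>0$. With $Z=(Z_++Z_-)/2$, the ratio $Z_+Z_-/Z=2/(Z_+^{-1}+Z_-^{-1})$ has a positive real part too. It therefore suffices to prove that
\begin{equation}
|R|^2\,\mathrm{Re}(EZ^*)=c_0+c_1w+c_2w^2\ge0.\label{quad}
\end{equation}
Put $p=\nu r+(\Gamma-\nu)\xi^2$ and $G=K^2(\nu-\lambda)/R$. The coefficients are $c_2=\tau\nu$ and
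\begin{align*}
c_0&=\gamma_1|R|^2+2|\ell|^2p+|\ell R|^2\,\mathrm{Re}(\ell K^2/R^2),\\
c_1&=p+2\gamma_1|m|^2+\tau[\gamma_1r-(\gamma_1+\Gamma)\xi^2]+\mathrm{Re}(\ell^2G).
\end{align*}

Equation (\ref{order}) and the expression $|K|^2=\sigma^2/(1+u)^2+q^2\xi^2$ give
\begin{equation}
\xi|K|\le|R|,\quad\gamma_b|K|^2\le p,\quad|K|^2\le r+\xi^2\le|R|.\label{Kb}
\end{equation}
Since $\mathrm{Im}(K^2/R^2)<0$, the last term of $c_0$ is at least $-\gamma_1|\ell K|^2$. With $\gamma_1\le\gamma_b$, this yields
\[
c_0\ge2|\ell|^2p-\gamma_1^3|K|^2\ge2(\Gamma-\nu)\xi^4.
\]
Moreover, $\nu(\Gamma-\nu)\ge j\gamma_b/(1+u)=\tau\gamma_b^2/2$, so that
\begin{equation}
2\sqrt{c_0c_2}\ge2\tau\gamma_b\xi^2.\label{c0c2}
\end{equation}

To bound $c_1$, we expand $G$ in partial fractions:
\[
G=-q^2\lambda+G_\infty+\frac{d_1}{\lambda+\rho_1}-\frac{d_2}{\lambda+\rho_2},
\]
where $d_k=q^2(\kappa-\rho_k)^2(\nu+\rho_k)/(\rho_2-\rho_1)\ge0$. The constant is $G_\infty=q^2(\Gamma+\nu-2\kappa)=\Gamma-\nu-\tau\nu$, because Eq.~(\ref{ident}) implies $2\nu-2q^2\kappa=\tau\Gamma$. For $\rho_1>0$, the expansion gives
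\[
\mathrm{Re}\,G\ge G(0)-d_1/\rho_1,\qquad\xi^2(\mathrm{Re}\,G-G_\infty)\le d_1\rho_1.
\]
By Eq.~(\ref{order}), $(\kappa-\rho_1)/(\rho_2-\rho_1)\le\kappa/\rho_2$ and $(\kappa-\rho_1)(\nu+\rho_1)\le\kappa\nu$. Hence $d_1/\rho_1\le G(0)=q^2\kappa^2\nu/r\le\nu$, and
\[
0\le\xi^2\,\mathrm{Re}\,G\le G_\infty\xi^2+\nu r.
\]
This extends to $\rho_1=0$ by continuity. Equation (\ref{Kb}) gives $\xi|G|\le|m|^2$. We insert these bounds into $\mathrm{Re}(\ell^2G)=(\gamma_1^2-\xi^2)\mathrm{Re}\,G-2\gamma_1\xi\,\mathrm{Im}\,G$ and find
\[
c_1\ge-\tau(\gamma_1+\Gamma-\nu)\xi^2\ge-2\tau\gamma_b\xi^2.
\]
Together with Eq.~(\ref{c0c2}), this proves Eq.~(\ref{quad}) and completes the stability analysis. In particular, the generating state has no self-pulsing instability at any $\Omega>\Omega_{ex}$.

We can now prove the convergence. During the first step, $N=|a_1|^2+|b|^2$ obeys $\dot N\le-2\gamma_1N$. Thus $a_1,b\to0$ and $a_2\to-iA$ from any initial state, which is the state (\ref{state}) at $\theta=0$.

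For the second step, we use the standard argument for slowly varying systems \cite{khalil}. Fix $\theta_1<1$, and let $v\in\mathbb R^6$ be the deviation from the state (\ref{state}) in the frame of the seed. On $[0,\theta_1]$, this state and its stable Jacobian $J$ are Lipschitz functions of $\theta$. So is the positive definite solution of $\Pi J+J^{\mathsf T}\Pi=-1$. For small $v$ and a constant $C$ independent of $T$,
\begin{equation}
\frac{d}{dt}(v^{\mathsf T}\Pi v)\le-|v|^2+C|v|^3+C|v|/T.\label{lyap}
\end{equation}
Consequently $v=O(|v(0)|+1/T)$ up to $\theta=\theta_1$.

Near the generating state, we remove the free phase by using the variables $a_1$, $|a_2|$ and $ba_2/|a_2|$. In these variables, the generating state is an equilibrium of the unseeded system with five stable eigenvalues. The state (\ref{state}) at $\theta_1$ is within $O(1-\theta_1)$ of it. At later times the waves differ from $(\Omega,0)$ by $O(1-\theta_1)$, and the difference vanishes for $t\ge T$. We choose $\theta_1$ close to $1$ and then make both steps long. An estimate of the form (\ref{lyap}), with $1-\theta_1$ in place of $1/T$, keeps the solution near this equilibrium and gives exponential convergence for $t\ge T$. This proves the main result.

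Small errors in the amplitudes and in the seed frequency during the transition only add to the last term of Eq.~(\ref{lyap}). They are therefore tolerated up to a level that does not depend on $T$.

Without the seed, no stationary generating state exists at $\Omega_1<\Omega_{ex}$ \cite{hard}. Thus, \emph{the threshold of the total intensity for starting stationary self-sustained generation is exactly $\Omega_{ex}^2$}. The gain over single-wave pumping is
\begin{equation}
\frac{\Omega_{th}^2}{\Omega_{ex}^2}=\frac{(\gamma_1^2+\delta^2)(\Gamma^2+\delta^2)}{\delta^2(\gamma_1+\Gamma)^2}>\frac{\delta^2}{(\gamma_1+\Gamma)^2}.\label{gain}
\end{equation}
Nonstationary generation could lower this threshold by less than a factor $(1+\gamma_1/\Gamma)^2$, if at all. Indeed, let $\Omega_2=0$ and $a_0=-i\Omega_1/(\gamma_1+i\delta)$. The derivative of $|a_1-a_0|^2+(|a_2|^2+|b|^2)/2$ is at most
\[
-2\gamma_1|a_1-a_0|^2-\gamma_2|a_2|^2-\gamma_b|b|^2+2|a_0a_2b|.
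\]
Hence every solution tends to the non-generating state when $\Omega_1^2<\gamma_2\gamma_b(\gamma_1^2+\delta^2)$.

We next show that the seed amplitude $\gamma_2\delta$ in Eq.~(\ref{budget}) cannot be reduced at large detuning. Let $\epsilon=\gamma_b/\delta$, and suppose that for $t\ge0$
\begin{equation}
|\Omega_1|\le L\gamma_b\delta,\qquad|\dot\Omega_1|\le L\gamma_b^2\delta\label{pump}
\end{equation}
with a fixed $L$. This covers constant and slowly varying pumps of the order of $\Omega_{ex}$. \emph{There is a constant $C$, depending only on $L$ and the ratios of the relaxation rates, such that for small $\epsilon$ no seed of any waveform with}
\begin{equation}
|\Omega_2(t)|\le(1-C\epsilon^{1/3})\gamma_2\delta\label{lower}
\end{equation}
\emph{brings the system from $a_1=a_2=b=0$ to the generating state.}

For the proof we use units in which $\delta=1$. The relaxation rates are then of order $\epsilon$, while $\Omega_1=O(\epsilon)$ and $\dot\Omega_1=O(\epsilon^2)$. Let $|\Omega_2|^2\le\gamma_2^2(1-3\eta)$ with $0<\eta\le1/3$. Consider the initial time interval on which $\sqrt N\le c\eta$, where the constant $c\le\sqrt{u_*}$ is chosen below. The nonlinear terms cancel in the equation for $M=|a_2|^2-|b|^2$, so that
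\begin{align*}
\dot M&=-2\gamma_2|a_2|^2+2\gamma_b|b|^2+2\,\mathrm{Im}(a_2^*\Omega_2)\\
&\le-\gamma_2M+|\Omega_2|^2/\gamma_2+2\gamma_bN\le\gamma_2(1-\eta-M).
\end{align*}
On this interval, therefore, $1-M\ge\eta$, $|a_2|\le1$ and $\dot M=O(\epsilon)$. Define
\[
V=N+\frac{2\Omega_1}{1-M}\,\mathrm{Re}(a_1-a_2b).
\]
The second term is chosen to cancel the pump contribution $-2\Omega_1\mathrm{Im}\,a_1$ to $\dot N$. Equations (\ref{e1})--(\ref{e3}) give
\begin{align*}
\dot V={}&-2\gamma_1|a_1|^2-2\gamma_b|b|^2-\frac{4\Omega_1}{1-M}|b|^2\,\mathrm{Im}\,a_1\\
&+\frac{2\Omega_1}{1-M}\,\mathrm{Re}(\Gamma a_2b-\gamma_1a_1+i\Omega_2b)\\
&+2\,\mathrm{Re}(a_1-a_2b)\,\frac{d}{dt}\frac{\Omega_1}{1-M}.
\end{align*}
The third term is $O(\epsilon N^{3/2}/\eta)$, and we fix $c$ so that it is at most $\gamma_1N$. The last two terms are $O(\epsilon^2\sqrt N/\eta^2)$. Hence, for $n=C_1\epsilon/\eta^2$ with a large enough constant $C_1$,
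\[
\dot V\le-\gamma_1\sqrt N(\sqrt N-n),\qquad|V-N|\le n\sqrt N/2.
\]
If $V>3n^2/2$, then $\sqrt N>n$ and $\dot V<0$. Since $V(0)=0$, we have $V\le3n^2/2$, which implies $\sqrt N\le3n/2$. Choose $\eta=(2C_1\epsilon/c)^{1/3}$. Then $3n/2<c\eta$, so the interval never ends and $N=O(\epsilon^{2/3})$ at all times. In the generating state, however, $|b|^2=u_*A^2$ is bounded away from zero as $\epsilon\to0$, by Eq.~(\ref{pos1}). This proves the statement.

In Ref.~\cite{seed} the pump is constant. \emph{A seed pulse with $|\Omega_2|<\gamma_2\delta$ also starts generation at a constant pump $\Omega$, whenever $\Omega>\Omega_{ex}$ is close enough to $\Omega_{ex}$.} To construct it, we solve $u(X^2+Y^2)=\Omega^2$ for $u(X)$. The left side increases with $u$ on $[0,1]$. For $\Omega$ near $\Omega_{ex}$, we thus obtain a continuous solution with $0<u<\min\{1,2u_*\}$, and $X_*\le\gamma_1\gamma_b$. The quantity $A^2$ in Eq.~(\ref{defs}) is positive at $X_*$ and negative at $X=-\delta^2$. Let $X_0$ be its largest zero below $X_*$. On $[X_0,X_*]$ the states (\ref{state}) join the non-generating state to the generating one, and $|\sigma|A<\gamma_2\delta$.

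We first wait with the seed off until $a_1$ has relaxed. We then prescribe $a_2=-iAe^{i\varphi}$ with $\dot\varphi=u\Delta$, moving $(A,u)$ in a time $T$ along a smooth, uniformly close approximation to this curve with the same end points. For a given $a_2$, Eqs.~(\ref{e1}) and (\ref{e3}) are linear, and any two of their solutions approach each other at a rate of at least $\gamma_1$. So $a_1$ and $b$ follow their stationary values with an error that vanishes as the waiting time and $T$ grow. The seed
\[
\Omega_2=i(\dot a_2+\gamma_2a_2)-a_1b^*
\]
produces this motion exactly, and its modulus is arbitrarily close to $|\sigma|A$. At the end the system is in the basin of the stable generating state, and the seed is turned off. This path includes states with $X<0$, so we do not claim for it the tolerance to errors established above.

Let $I$ be the infimum of $\Omega_1^2+\sup_t|\Omega_2|^2$ over all constant pumps and all seeds that start stationary generation. Pumps above $3\gamma_b\delta$ already exceed the value just attained, and Eq.~(\ref{lower}) with $L=3$ applies to the others. For small $\epsilon$ we obtain
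\begin{equation}
(1-C\epsilon^{1/3})^2\gamma_2^2\delta^2\le I-\Omega_{ex}^2\le\gamma_2^2\delta^2.\label{const}
\end{equation}
The upper bound holds for all parameters obeying Eq.~(\ref{ass}).

For comparison, we take the values quoted in Ref.~\cite{seed}: $\gamma_1/2\pi=\gamma_2/2\pi=19$~MHz, $\gamma_b/2\pi=121$~MHz and $|\delta|/2\pi=6$~GHz. We evaluate $\Omega_{th}$ from Eq.~(\ref{edges}), and the following ratios do not depend on $g$. Equation (\ref{gain}) gives a gain of $1.4\cdot10^3$, that is, $\Omega_{ex}\approx0.026\,\Omega_{th}$. The seed amplitude stays below $0.01\,\Omega_{th}$, and its frequency is swept by $0.81$~GHz. With a constant pump, Eq.~(\ref{const}) gives a gain of at least $1.2\cdot10^3$. The seeds used in Ref.~\cite{seed}, $0.03\,\Omega_{th}$ and $0.07\,\Omega_{th}$, are each more intense than our pump and seed together at threshold.

In summary, we have shown that a chirped seed lowers the total intensity needed to start stationary generation to the value at which the generating state appears. The transition follows explicit stable states, and its seed amplitude, at most $\gamma_2|\delta|/g$ in the original units, is asymptotically minimal. The results concern the noise-free equations with the phonon mode damped most strongly. The shortest switching time and the opposite case $\gamma_b<\gamma_2$ remain open. The scheme may be of use in optomechanical switches and memory elements that operate at large detuning.

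\end{document}
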